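\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\boldsymbol}
\newcommand{\bu}{{\bd u}}
\newcommand{\bw}{{\bd w}}
\newcommand{\bq}{{\bd q}}
\newcommand{\bn}{{\bd n}}
\newcommand{\bmo}{{\bd m}}
\newcommand{\bphi}{{\bd\varphi}}
\newcommand{\ez}{{\bd e_z}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sH}{\mathcal H}
\newcommand{\sD}{\mathcal D}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
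\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Incompressible limit in compressible FSI]{The incompressible limit for a compressible viscous fluid interacting with an elastic shell or plate, with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional isentropic viscous fluid coupled, through the no-slip condition, to an elastic structure that forms part of its moving boundary. We prove that, as the Mach number tends to zero, finite energy weak solutions converge along a subsequence to a weak solution of the incompressible fluid-structure interaction problem. The initial data need only have bounded energy, so they may carry acoustic waves of order one, and the structure may be undamped. For a clamped shell on a smooth cavity, the fluid and structure velocities converge strongly in $L^2$, whatever the shape of the cavity. For a periodic plate above a flat bottom, the limit holds on any time interval, even if the plate touches the bottom. There the only possible obstruction to strong convergence is a piston oscillation of a flat plate, which does not affect the limiting equations. The proof treats the no-slip condition as an identity on an exterior neighborhood of the interface. This identity survives a blow-up on the acoustic time scale, and unique continuation then eliminates the acoustic waves without any boundary layer expansion.
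\end{abstract}
\maketitle

\section{Introduction}

This article concerns the zero Mach number limit in a fluid-structure interaction (FSI) problem. A compressible viscous fluid fills a three-dimensional domain whose boundary is partly rigid and partly elastic. The fluid adheres to the boundary and drives the elastic part, whose displacement determines the fluid domain. Weak solutions have been studied both for this problem and for its incompressible counterpart, and we ask whether the former converge to the latter as the Mach number $\ep$ tends to zero. Our main result, Theorem \ref{main}, shows that they do for all initial data of bounded energy. We assume no structural damping, no additional regularity of the interface, and no smoothness of the limit. As far as we know, {\bf this is the first incompressible limit for a viscous fluid with a moving elastic boundary that allows ill-prepared data}, that is, data containing acoustic waves of order one.

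These waves oscillate at frequency $1/\ep$, and they are the main difficulty. On a fixed domain their contribution to the advection term is asymptotically a gradient, which solenoidal test functions do not see. With an elastic wall, the test functions have a nonzero normal component on the boundary, so the waves could exert a mean force on the structure. One must therefore understand whether they persist. In a smooth rigid container, Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} showed that the no-slip condition damps them, provided that a certain overdetermined eigenvalue problem has no nontrivial solution. Their proof attaches a boundary layer of thickness $\sqrt\ep$ to each acoustic eigenfunction. In our problem the interface is unknown and depends on $\ep$. It is bounded only in $H^2$, so it need not be Lipschitz, and at a contact it forms cusps. This is too little regularity for such a construction.

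We argue instead by compactness, with some tools from the work of Kuan and Tawri \cite{KT} on stochastic compressible FSI. They pose the problem on a fixed maximal domain and impose the kinematic coupling in an exterior tubular neighborhood of the interface, where they penalize the difference of the two velocities. Their test functions are squeezed and mollified until they satisfy the coupling condition in a full neighborhood of the interface. Such functions remain admissible when the interface moves slightly, and this gives temporal regularity of the structure velocity. We use a maximal domain and similar test functions, and we write the coupling as an exact identity in an exterior neighborhood, which resembles their penalty. The proof has three steps.

First, in Section \ref{sec:acoustic}, we fix a time $t$ and pass to the limit in the fast variable $\tau=(t'-t)/\ep$. For most $t$, the Hardy--Littlewood maximal inequality bounds the average dissipation on every window around $t$. The interface freezes, and the solutions converge to a solution of the linear acoustic system for all $\tau\in\R$. The viscous terms drop out, but the coupling identity in the exterior neighborhood remains. Thus {\bf the limiting inviscid wave satisfies the full no-slip condition}.

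Second, we classify such waves. For a clamped shell there are none with nonzero density fluctuation. Unless the acoustic pressure vanishes where the elastic wall meets the rigid wall, the normal velocity jumps there, and the trace of an $H^1$ function cannot jump. Unique continuation then shows that the pressure vanishes everywhere. Hence, {\bf in contrast with a rigid container, no condition on the shape of the cavity is needed for strong convergence}. For a periodic plate, the only waves are one-dimensional oscillations under a flat plate.

Third, in Section \ref{sec:limit}, we test the equations with solenoidal functions that are admissible for all nearby interfaces. The resulting moments are equicontinuous in time uniformly in $\ep$, and they identify the rest of the blow-up limit. This gives strong convergence and allows us to pass to the limit. The required facts about the maximal domain and the test functions are proved in Section \ref{sec:setup} and Appendix A.

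\section{The nonlinearly coupled FSI model at low Mach number}

We treat two geometries. In each, $\sO$ is the reference fluid domain and $\Sigma\subset\partial\sO$ is a closed surface with outer unit normal $\bn$. The structure occupies $\Gamma\subset\Sigma$ and moves in the direction $\bn$. We use the coordinates $\Phi(y,s)=y+s\bn(y)$, $y\in\Sigma$, and write $f(y,s)$ for $f(\Phi(y,s))$. The Jacobian $J$ is defined by $dx=J(y,s)\,dy\,ds$, so that
\begin{equation}\label{divn}
\dv(f\bn)=J^{-1}\partial_s(Jf).
\end{equation}
For a displacement $\zeta:\Sigma\to\R$, we set $\Sigma_\zeta=\{\Phi(y,\zeta(y)):y\in\Sigma\}$ and $J(\zeta)=J(\cdot,\zeta(\cdot))$.

\medskip
\noindent\textbf{Geometry (S): a clamped shell.} Here $\sO\subset\R^3$ is a bounded, connected, open set with smooth boundary $\Sigma$. The set $\Gamma\subset\Sigma$ is the interior of a smooth compact surface with \emph{nonempty} boundary, and $\Sigma\setminus\Gamma$ is rigid. We fix $L>0$ such that $\Phi$ is a diffeomorphism of $\Sigma\times[-L,L]$ onto its image, with $\Phi(y,s)\in\sO$ exactly when $s<0$. We also fix $0<\ell<\ell_1<L$. For continuous $\zeta$ with $|\zeta|<L$, the fluid domain is the connected open set
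\[
\sO_\zeta=\big(\sO\setminus\Phi(\Sigma\times[-L,L])\big)\cup\{\Phi(y,s):-L\le s<\zeta(y)\}.
\]
Functions on $\Gamma$ are extended by zero to $\Sigma$. We call $\zeta$ \emph{admissible} if $\zeta\in X:=H^2_0(\Gamma)$ and $|\zeta|\le\ell$. This is the usual restriction that excludes self-intersection.

\medskip
\noindent\textbf{Geometry (P): a periodic plate.} Here $\sO=\T^2\times(0,1)$ with $|\T^2|=1$, points are written $x=(y,z)$, and the bottom $\{z=0\}$ is rigid. We identify $\Sigma=\Gamma=\T^2\times\{1\}$ with $\T^2$, so that $\bn=\ez$, $z=1+s$ and $J=1$. We call $\zeta$ \emph{admissible} if $\zeta\in X:=H^2(\T^2)$ and $\zeta\ge-1$, and we set
\[
\sO_\zeta=\{(y,z):0<z<1+\zeta(y)\}.
\]
Nothing is assumed about the contact set $\{\zeta=-1\}$. We write $\langle f\rangle=\int_{\T^2}f\,dy$.

\medskip
\noindent\textbf{Description of the fluid and the structure.} The density $\rho$ and the velocity $\bu$ satisfy
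\begin{equation}\label{fluid}
\partial_t\rho+\dv(\rho\bu)=0,\qquad
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\ep^{-2}\nabla P(\rho)=\dv\mathbb S(\nabla\bu)
\end{equation}
in $\sO_{\eta(t)}$, where $\mathbb S(\nabla\bu)=\mu\nabla\bu+\lambda(\dv\bu)\bd I$ with $\mu>0$ and $\lambda\ge0$. The pressure is measured relative to the ambient pressure, which balances the reference density $1$. The pressure and its potential are
\begin{equation}\label{PH}
P(\rho)=\frac{\rho^\gamma-1}{\gamma},\qquad
H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad\text{so that}\quad P=\rho-1+(\gamma-1)H.
\end{equation}
The displacement $\eta$ of the structure satisfies
\begin{equation}\label{structure}
\partial_{tt}\eta-\alpha\Delta\partial_t\eta+\mathcal K\eta=F_s\quad\text{on }\Gamma,\qquad\alpha\ge0.
\end{equation}
The operator $\mathcal K$ comes from a continuous, symmetric, nonnegative bilinear form $K$ on $X$ with $K(\zeta,\zeta)+\|\zeta\|_{L^2}^2\ge c\|\zeta\|_{H^2}^2$. Examples are $\mathcal K=\Delta^2$ and the linear Koiter operator of \cite{LR,BS}. Throughout the paper we assume
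\begin{equation}\label{gamma}
\gamma>\tfrac32,\qquad\text{and}\qquad\gamma>\tfrac{12}{7}\ \text{ in geometry (S) when }\alpha=0.
\end{equation}

\medskip
\noindent\textbf{Description of the coupling conditions.} The fluid velocity vanishes on the rigid boundary. With $v=\partial_t\eta$, the kinematic and dynamic conditions on the elastic boundary are
\begin{equation}\label{coupling}
\bu=v\bn,\qquad F_s=\big(\ep^{-2}P(\rho)\bd I-\mathbb S(\nabla\bu)\big)\bd N_\eta\cdot\bn.
\end{equation}
Here $\bd N_\eta$ is the outer unit normal of $\Sigma_\eta$ multiplied by its area element. In the \emph{incompressible problem}, $\rho=1$, and $\ep^{-2}P(\rho)$ is replaced by an unknown pressure.

\subsection{Literature review}

For smooth solutions, the low Mach number limit was studied by Klainerman and Majda \cite{KM}, and Schochet \cite{Sch} treated ill-prepared data by introducing a fast time variable. For weak solutions of the isentropic Navier--Stokes equations, the limit is due to Lions and Masmoudi \cite{LM}. Strong convergence follows from dispersion in the whole space \cite{DG}. In smooth bounded domains with the no-slip condition, it follows from boundary layer damping under a geometric hypothesis that fails for the ball \cite{DGLM}. We refer to \cite{FN} for the general theory and to \cite{GJJO} for recent work with no-slip walls. Domains with a \emph{prescribed} motion were considered in \cite{FKNNS,FKMN}. A boundary layer criterion for the joint low Mach number and inviscid limit with a rigid body is given in \cite{BNR}.

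Weak solutions for an incompressible fluid were constructed in \cite{CDEG,G} for plates and by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR} for shells. Casanova, Grandmont and Hillairet \cite{CGH} gave a two-dimensional theory that allows contact. For a compressible fluid, Breit and Schwarzacher \cite{BS} treated undamped shells with $\gamma>12/7$, and Kuan and Tawri \cite{KT} treated damped plates with $\gamma>3/2$ and stochastic forcing. Trifunovi\'c \cite{Tri} constructed global solutions with contact in geometry (P) for $\gamma>3$. He also noted that his estimate near the contact set degenerates as the Mach number tends to zero.

The closest earlier result is due to Liu, Mitra and Ne\v{c}asov\'a \cite{LMN}. They consider a damped periodic plate with the Navier slip condition and \emph{well-prepared} data. By a relative entropy method they prove convergence to a strong solution of the limiting problem, assuming either additional regularity of the displacement or, at fixed Reynolds number, $\gamma>3$. They obtain a rate and also treat the inviscid limit, neither of which we do. Our result concerns the no-slip problem, and it covers ill-prepared data, weak limiting solutions, undamped and curved structures, and contact.

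Several of our tools come from earlier work. Extending the fluid velocity by the structure velocity and contracting it vertically, as in \cite{KT}, also occurs in \cite{CDEG,G,CGH}. The solenoidal extension along normal lines is that of \cite{LR}. The splitting of the density in Lemma \ref{bounds} is standard \cite{LM,FN}. The link between undamped waves and an overdetermined problem is due to \cite{DGLM}. Our blow-up argument is in the spirit of LaSalle's invariance principle and of the argument of M\'etivier and Schochet \cite{MS}, who deduce strong convergence from the absence of acoustic eigenfunctions.

\section{Weak solutions and the main result}

Functions on a fluid domain, as well as their gradients there, are extended by zero. If $f\in H^1(\sO_\zeta)$, then $f$ is absolutely continuous on almost every normal segment, and we set $\tr_\zeta f(y)=\lim_{s\uparrow\zeta(y)}f(y,s)$. In (P) this is zero on the contact set. For admissible $\zeta$, let $\sV_\zeta$ be the Hilbert space of pairs $(\bu,v)\in H^1(\sO_\zeta)^3\times L^2(\Gamma)$ such that
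\[
\tr_\zeta\bu=v\bn\ \text{ a.e. on }\Sigma,\qquad\text{and in (P)}\quad\bu|_{z=0}=0\ \text{ a.e. on }\{\zeta>-1\}.
\]
For a time-dependent displacement $\eta$, we set $Q_\eta=\{(t,x):0\le t<T,\ x\in\sO_{\eta(t)}\}$, $v=\partial_t\eta$, and
\begin{multline*}
\sL(\rho,\bu,\eta;\bq,\psi)(t)=\int_{\sO_{\eta(t)}}\big(\rho\bu\cdot\partial_t\bq+\rho\bu\otimes\bu:\nabla\bq-\mathbb S(\nabla\bu):\nabla\bq\big)\\
+\int_\Gamma v(\partial_t\psi+\alpha\Delta\psi)-K(\eta,\psi).
\end{multline*}

\begin{definition}[Finite energy weak solution]\label{def:comp}
Let $\eta_0$ be admissible and $v_0\in L^2(\Gamma)$. Let $\rho_0\ge0$ and $\bmo_0$ be given on $\sO_{\eta_0}$, with $\bmo_0=0$ and $\bmo_0/\sqrt{\rho_0}:=0$ where $\rho_0=0$, and assume that
\[
E_0=\int_{\sO_{\eta_0}}\Big(\frac{|\bmo_0|^2}{2\rho_0}+\frac{H(\rho_0)}{\ep^2}\Big)+\frac12\int_\Gamma v_0^2+\frac12K(\eta_0,\eta_0)<\infty.
\]
A measurable triple $(\rho,\bu,\eta)$ is a finite energy weak solution of \eqref{fluid}--\eqref{coupling} on $[0,T]$ if:
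\begin{enumerate}
\item $\eta\in L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2(\Gamma))$, $\eta(0)=\eta_0$, and $\eta(t)$ is admissible for all $t$. Moreover, $\bu,\nabla\bu\in L^2(Q_\eta)$, and $(\bu(t),v(t))\in\sV_{\eta(t)}$ for a.e. $t$.
\item $\rho\ge0$, and $\partial_t\rho+\dv(\rho\bu)=0$ in distributions in the interior of $Q_\eta$.
\item For a.e. $t$, with the last term omitted if $\alpha=0$,
\begin{multline}\label{energy}
\int_{\sO_{\eta(t)}}\Big(\frac{\rho|\bu|^2}{2}+\frac{H(\rho)}{\ep^2}\Big)+\frac12\int_\Gamma v(t)^2+\frac12K(\eta(t),\eta(t))\\
+\int_0^t\int_{\sO_\eta}\mathbb S(\nabla\bu):\nabla\bu+\alpha\int_0^t\int_\Gamma|\nabla v|^2\le E_0.
\end{multline}
\item We have
\begin{equation}\label{momentum}
\int_0^T\Big(\sL(\rho,\bu,\eta;\bq,\psi)+\frac1{\ep^2}\int_{\sO_\eta}P(\rho)\dv\bq\Big)dt+\int_{\sO_{\eta_0}}\bmo_0\cdot\bq(0)+\int_\Gamma v_0\psi(0)=0
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\Gamma)$ and all smooth $\bq$ vanishing near $t=T$ such that $\bq=\psi\bn$ in a neighborhood of $\{(t,x):x\in\Sigma_{\eta(t)}\}$ and, in (P), $\bq=0$ in a neighborhood of $\{z=0\}$.
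\end{enumerate}
\end{definition}

The definitions in \cite{BS,Tri} use more test functions in (2) and (4). Requiring fewer only enlarges the class of solutions covered by our theorem.

\medskip
\noindent\textbf{Solenoidal test pairs.} We describe each test pair for the incompressible problem by a \emph{generator} $G$, which can be kept fixed when the interface is perturbed.

In (P), a generator for $\eta$ is a field $G=\bphi\in C_c^\infty(Q_\eta;\R^2)$, and its test pair is
\begin{equation}\label{testP}
\bq=\Big(\bphi,\,-\int_0^z\dv_y\bphi\,dz'\Big),\qquad\psi=-\int_0^\infty\dv_y\bphi\,dz'.
\end{equation}
These pairs are solenoidal and admissible in \eqref{momentum}. They are the three-dimensional analogue of the test functions in \cite{CGH}.

In (S), fix a smooth function $\chi(s)$ that equals $0$ near $(-\infty,-L]$ and $1$ near $[-\ell_1,\infty)$. Fix also $\kappa\in C_c^\infty(\sO_{-\ell_1})$ and $0\le b_*\in C_c^\infty(\Gamma)$, both of integral $1$. Let $\mathcal B$ be the Bogovskii operator of the smooth domain $\sO_{-\ell_1}$. It is a linear right inverse of the divergence on functions of mean zero, and it is bounded from $W_0^{k,p}$ to $W_0^{k+1,p}$ for all $k\ge0$ and $1<p<\infty$ \cite[Section III.3]{Galdi}. For a function $g$ on $\Sigma$, define on $\sO_{\ell_1}$
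\[
\sE g=\frac{\chi g}{J}\,\bn-\mathcal B\Big(\frac{\chi'g}{J}-\kappa\int_\Sigma g\Big).
\]
The operator $\sE$ is bounded from $W^{k,p}(\Sigma)$ to $W^{k,p}(\sO_{\ell_1})$. By \eqref{divn}, $\dv\sE g=\kappa\int_\Sigma g$, and $\sE g=g\bn/J$ for $s\ge-\ell_1$. A generator for $\eta$ is a pair $G=(\bphi,b)$ with $\bphi\in C_c^\infty(Q_\eta;\R^3)$, $\dv\bphi=0$ and $b\in C_c^\infty([0,T)\times\Gamma)$. Its test pair, as in \cite{LR}, is
\begin{equation}\label{testS}
\psi=b-c(t)b_*,\qquad c(t)=\frac{\int_\Gamma bJ(\eta)}{\int_\Gamma b_*J(\eta)},\qquad\bq=\bphi+\sE\big(\psi J(\eta)\big).
\end{equation}
Then $\dv\bq=0$ and $\tr_\eta\bq=\psi\bn$.

In both geometries, the same formulas with a time-independent displacement $\zeta$ and time-independent generators define a space of stationary test pairs, which we call $\sD_\zeta$.

\begin{definition}[Weak solution of the incompressible problem]\label{def:inc}
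A pair $(\bu,\eta)$ is a weak solution with data $(\bu_0,\eta_0,v_0)$ if it satisfies item (1) of Definition \ref{def:comp}, $\dv\bu=0$, and
\begin{equation}\label{incmomentum}
\int_0^T\sL(1,\bu,\eta;\bq,\psi)\,dt+\int_{\sO_{\eta_0}}\bu_0\cdot\bq(0)+\int_\Gamma v_0\psi(0)=0
\end{equation}
for every solenoidal test pair $(\bq,\psi)$ for $\eta$.
\end{definition}

Equation \eqref{incmomentum} depends on $(\bu_0,v_0)$ only through its $L^2$ projection onto the closure of $\sD_{\eta_0}$. This is the coupled version of the Leray projection. We now state the main result.

\begin{theorem}\label{main}
Assume \eqref{gamma} and let $0<T<\infty$. For a sequence $\ep\to0$, let $(\rho_\ep,\bu_\ep,\eta_\ep)$ be finite energy weak solutions on $[0,T]$, in geometry (S) or (P), and set $v_\ep=\partial_t\eta_\ep$. Suppose that the initial energies satisfy $E_{0,\ep}\to E_*<\infty$, and that
\[
\eta_{0,\ep}\rightharpoonup\eta_0\ \text{ in }X,\qquad v_{0,\ep}\rightharpoonup v_0\ \text{ in }L^2,\qquad\bmo_{0,\ep}/\sqrt{\rho_{0,\ep}}\rightharpoonup\bu_0\ \text{ in }L^2.
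\]
Then there are a subsequence and a weak solution $(\bu,\eta)$ of the incompressible problem with data $(\bu_0,\eta_0,v_0)$ such that the following hold, with $v=\partial_t\eta$.
\begin{enumerate}
\item We have $\eta_\ep\to\eta$ in $C([0,T];H^\sigma(\Gamma))$ for every $\sigma<2$, and
\[
\operatorname*{ess\,sup}_{0<t<T}\|\rho_\ep(t)-1\|_{L^\gamma(\sO_{\eta_\ep(t)})}\to0.
\]
In $L^2$ of space-time, $(\bu_\ep,\nabla\bu_\ep,v_\ep)\rightharpoonup(\bu,\nabla\bu,v)$ weakly and $\sqrt{\rho_\ep}\bu_\ep-\bu_\ep\to0$ strongly. The limit satisfies \eqref{energy} with $\rho=1$ and $E_0=E_*$.
\item In geometry (S), $\bu_\ep\to\bu$ and $v_\ep\to v$ strongly in $L^2$ of space-time.
\item In geometry (P), let $Z=\{t\in[0,T]:\eta(t,\cdot)\text{ is constant}\}$. Then
\[
\bu_\ep-\one_Z\langle\bu_\ep\cdot\ez\rangle\ez\to\bu,\qquad v_\ep-\one_Z\langle v_\ep\rangle\to v
\]
strongly in $L^2$ of space-time. In particular, the horizontal velocity always converges strongly, and $(\bu_\ep,v_\ep)$ converges strongly if $|Z|=0$.
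\end{enumerate}
\end{theorem}

\begin{remark}[The class of solutions]
The theorem applies to every family of finite energy weak solutions, however constructed. We do not prove existence for fixed $\ep$.

In (P), with $\gamma>3$, $\alpha=0$ and $\mathcal K=\Delta^2$, it applies for every $T$ to the global solutions of \cite{Tri} with the constant load $-1/(\gamma\ep^2)$. Their energy inequality and conservation of mass give \eqref{energy}. The symmetric viscous stress used there gives the same weak formulation as ours, because $\int\nabla\bu:(\nabla\bq)^T=\int\dv\bu\,\dv\bq$ for pairs in $\sV_\zeta$ (compare \cite{CDEG}). Indeed, for $i\ne j$, one of $u_i,q_j$ lies in $H_0^1(\sO_\zeta)$ by Lemma \ref{sobolev} below, so $\int(\partial_ju_i\partial_iq_j-\partial_iu_i\partial_jq_j)=0$.

In (S), the model is that of \cite{BS}, with the load $-J(\eta)/(\gamma\ep^2)$ exerted by the ambient pressure. This load is constant if $\Gamma$ is flat. Otherwise it is a zero-order term, polynomial in $\eta$, which the existence theorem as stated in \cite{BS} does not include. The restriction $|\eta_\ep|\le\ell$ does not force $T$ to shrink with $\ep$: if $\sup_\ep\|\eta_{0,\ep}\|_{L^\infty}<\ell$, the uniform H\"older bound in Lemma \ref{bounds} keeps $|\eta_\ep|<\ell$ for a time independent of $\ep$.
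\end{remark}

\begin{remark}[The limiting energy inequality]
For ill-prepared data, $E_*$ includes the initial acoustic energy. We do not claim that it can be replaced by the energy of the projected data.
\end{remark}

\section{Uniform bounds, the maximal domain and the test functions}\label{sec:setup}

From now on, $(\rho_\ep,\bu_\ep,\eta_\ep)$ is as in Theorem \ref{main}, and constants are independent of $\ep$. We abbreviate $L^a(0,T;L^p)$ by $L^aL^p$. The following lemma is proved in Appendix A. For (S), see also \cite[Section 2]{LR}.

\begin{lemma}\label{sobolev}
Let $\zeta$ be admissible, with $\|\zeta\|_{H^2}\le R$.
\begin{enumerate}
\item For $(\bu,v)\in\sV_\zeta$, $1\le p<6$ and $1\le\tilde p<4$,
\[
\|\bu\|_{L^2}\le C\big(\|\nabla\bu\|_{L^2}+\|v\|_{L^2}\big),\qquad
\|\bu\|_{L^p(\sO_\zeta)}+\|v\|_{L^{\tilde p}(\Gamma)}\le C\|\bu\|_{H^1(\sO_\zeta)},
\]
where $C$ depends on $\zeta$ only through $R$.
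\item If $f\in H^1(\sO_\zeta)$, $\tr_\zeta f=0$ and, in (P), $f|_{z=0}=0$, then $f\in H_0^1(\sO_\zeta)$.
\item In (S), if $f\in H^1(\sO_\zeta)$ and $(\bu,v)\in\sV_\zeta$, then $\int_{\sO_\zeta}(\nabla f\cdot\bu+f\dv\bu)=\int_\Gamma J(\zeta)\,v\tr_\zeta f$.
\end{enumerate}
\end{lemma}

\subsection{Uniform bounds}

By \eqref{gamma}, we can fix $p_1<6$ and, in (S), $2\le p_2<\infty$ such that
\[
\frac1{p_3}:=\frac1\gamma+\frac2{p_1}<1,\qquad\text{and in (S)}\quad\frac1\gamma+\frac1{p_1}+\frac1{p_2}\le1,\ \text{ with }p_2<4\text{ if }\alpha=0.
\]
We set $D_\ep(t)=\|\bu_\ep(t)\|^2_{H^1(\sO_{\eta_\ep(t)})}$ and $r_\ep=\ep^{-1}(\rho_\ep-1)\one_{\{|\rho_\ep-1|\le1/2\}}$.

\begin{lemma}\label{bounds}
The following hold, with fluid norms taken over $\sO_{\eta_\ep(t)}$.
\begin{enumerate}
\item $\eta_\ep$ is bounded in $L^\infty H^2\cap W^{1,\infty}L^2$ and in $C^{1-\sigma/2}([0,T];H^\sigma)$ for $0<\sigma<2$. Also, $\sqrt{\rho_\ep}\bu_\ep$ is bounded in $L^\infty L^2$, and $\rho_\ep\bu_\ep$ in $L^\infty L^1$.
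\item $\int_0^TD_\ep\le C$, $\bu_\ep$ is bounded in $L^2L^{p_1}$, and in (S), $v_\ep$ is bounded in $L^2L^{p_2}$.
\item $r_\ep$ is bounded in $L^\infty L^2$. Both $\ep^{-1}(\rho_\ep-1)-r_\ep$ and $\ep^{-1}P(\rho_\ep)-r_\ep$ are $O(\ep)$ in $L^\infty L^1$.
\item $\omega_\ep:=\|\rho_\ep-1\|_{L^\infty L^\gamma}\to0$, and $\|(\rho_\ep-1)\bu_\ep(t)\|_{L^1}\le C\omega_\ep D_\ep(t)^{1/2}$ for a.e. $t$.
\item $(\rho_\ep-1)|\bu_\ep|^2\to0$ in $L^1L^{p_3}$ and $(\sqrt{\rho_\ep}-1)\bu_\ep\to0$ in $L^2L^2$. In (S), $(\rho_\ep-1)\bu_\ep\to0$ in $L^2L^{p_2'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality \eqref{energy} bounds $v_\ep$ in $L^\infty L^2$, and hence also $\eta_\ep$. It then bounds $\eta_\ep$ in $L^\infty H^2$, and the H\"older bound follows by interpolation. In particular, all fluid domains lie in one bounded set. Item (2) follows from \eqref{energy} and Lemma \ref{sobolev}(1), together with $H^1(\Gamma)\subset L^{p_2}(\Gamma)$ when $\alpha>0$.

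We have $H(\rho)\ge c|\rho-1|^2$ if $|\rho-1|\le1/2$, and $H(\rho)\ge c(1+\rho^\gamma)$ otherwise. Since $\int H(\rho_\ep)\le C\ep^2$, this and \eqref{PH} give (3) and $\omega_\ep\to0$. The remaining statements follow from \eqref{energy}, H\"older's inequality and $|\sqrt\rho-1|^2\le|\rho-1|$.
\end{proof}

\subsection{Extension to the maximal domain}

The maximal domain is $\sO_{\max}=\sO_{\ell_1}$ in (S). In (P) it is $\sO_{\max}=\T^2\times(0,1+M)$, where $M=1+\sup_\ep\|\eta_\ep\|_{L^\infty}$. We regard pairs of velocities as elements of
\[
\sH=L^2(\sO_{\max})^3\times L^2(\Gamma).
\]
The next lemma shows that the no-slip condition is preserved under weak limits, and that compactness in the interior of the fluid implies compactness of the structure velocity.

\begin{lemma}\label{closure}
Let $I$ be a bounded interval. Let $\zeta_k\to\zeta$ in $C(\bar I\times\Sigma)$, where $\zeta_k(t)$ and $\zeta(t)$ are admissible, uniformly bounded in $H^2$ and, in (P), at most $M-1$. Suppose that $(\bw_k,V_k)(t)\in\sV_{\zeta_k(t)}$ for a.e. $t$, that $\int_I\|\bw_k\|_{H^1(\sO_{\zeta_k})}^2\le C$, and that $(\bw_k,V_k)\rightharpoonup(\bw,V)$ in $L^2(I;\sH)$.
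\begin{enumerate}
\item Then $(\bw,V)(t)\in\sV_{\zeta(t)}$ for a.e. $t$, and $\nabla\bw_k\rightharpoonup\nabla\bw$ in $L^2$.
\item If $\zeta$ does not depend on time and $\bw_k\to\bw$ in $L^2(I\times B)$ for every ball $B\Subset\sO_\zeta$, then $(\bw_k,V_k)\to(\bw,V)$ in $L^2(I;\sH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\zeta_k\to\zeta$ uniformly, $\bw$ and any weak limit of $\nabla\bw_k$ vanish a.e. outside the limiting fluid region, and inside it this weak limit is $\nabla\bw$. Let $s$ range over $(-L,\ell_1)$ in (S) and over $(-2,M)$ in (P). We fill the exterior neighborhood of the interface with the structure velocity:
\[
\bd U_k=\bw_k+\one_{\{s>\zeta_k\}}V_k\bn,\qquad\bd U=\bw+\one_{\{s>\zeta\}}V\bn.
\]
The boundary conditions in $\sV_{\zeta_k}$ say exactly that $\bd U_k$ has no jump in $s$. Hence $\partial_s\bd U_k$ is bounded in $L^2$. The indicator functions converge boundedly a.e., so $\bd U_k\rightharpoonup\bd U$ in $L^2$, and therefore $\partial_s\bd U\in L^2$. Thus $\bd U$ has no jump in $s$ for a.e. $(t,y)$, which proves (1).

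For (2), the functions $\bw_k$ and $\bw$ are bounded in $L^2(I;L^4)$ by Lemma \ref{sobolev}. For large $k$, the part of $\sO_{\zeta_k(t)}\cup\sO_\zeta$ outside a large compact subset of $\sO_\zeta$ has small measure, uniformly in $t$. Hence $\bw_k\to\bw$ in $L^2(I\times\sO_{\max})$. Now fix a small $\delta>0$ and take $k$ so large that $|\zeta_k-\zeta|<\delta$. Then $\bd U_k=V_k\bn$ at $s=\zeta+\delta$, and $\bd U_k=\bw_k$ for $s<\zeta-\delta$. Consequently,
\[
\Big\|V_k\bn-\frac1\delta\int_{\zeta-2\delta}^{\zeta-\delta}\bw_k\,ds\Big\|_{L^2(I\times\Sigma)}\le\sqrt{3\delta}\,\|\partial_s\bd U_k\|_{L^2}\le C\sqrt\delta.
\]
The same bound holds for $(\bw,V)$. The averages converge strongly, so $\limsup_k\|V_k-V\|_{L^2}\le C\sqrt\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

By Lemma \ref{bounds} and the Arzel\`a--Ascoli theorem, we can pass to a subsequence, fixed from now on, such that
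\begin{equation}\label{weakconv}
\eta_\ep\to\eta\ \text{ in }C([0,T];H^\sigma)\ \text{ for all }\sigma<2,\qquad Y_\ep:=(\bu_\ep,v_\ep)\rightharpoonup Y:=(\bu,v)\ \text{ in }L^2(0,T;\sH).
\end{equation}
Then $v=\partial_t\eta\in L^\infty L^2$, and every $\eta(t)$ is admissible. Moreover, $\eta_\ep\to\eta$ uniformly, in $C([0,T];W^{1,p})$ for all $p<\infty$, and weakly-$*$ in $L^\infty(0,T;X)$. By Lemma \ref{closure}, $Y(t)\in\sV_{\eta(t)}$ for a.e. $t$ and $\nabla\bu_\ep\rightharpoonup\nabla\bu$. The continuity equation and Lemma \ref{bounds}(4) give $\dv\bu=0$.

\subsection{Construction of test functions}

In (S), the pairs \eqref{testS} are not smooth, and they satisfy the coupling condition only on the interface. We approximate them using smooth functions that bound the interface from below, like the bounding functions of \cite{KT}.

\begin{lemma}\label{admissible}
For fixed $\ep$, identity \eqref{momentum} holds, without the pressure term, for every solenoidal test pair for $\eta_\ep$.
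\end{lemma}

\begin{proof}
Only (S) needs a proof, and we omit the index $\ep$. We extend $\eta$ in time by reflection, mollify, and subtract small constants. This gives smooth functions $\eta_k$ and numbers $\delta_k\downarrow0$ such that
\[
\eta-3\delta_k\le\eta_k\le\eta-\delta_k,\qquad\eta_k\to\eta\ \text{ in }C([0,T];W^{1,p})\ \ (p<\infty),\qquad\partial_t\eta_k\to v\ \text{ in }L^2L^{p_2}.
\]
Let $c_k$, $\psi_k$ and $\tilde\bq_k$ be given by \eqref{testS}, with the same generator and with $\eta_k$ in place of $\eta$. They are smooth, and $\dv\tilde\bq_k=0$. We have $c_k\to c$ in $H^1(0,T)$, $\tilde\bq_k\to\bq$ in $C([0,T];W^{1,p})$ for all $p<\infty$, and $\partial_t\tilde\bq_k\to\partial_t\bq$ in $L^2L^{p_2}$.

Choose a smooth $\vartheta$ with $0\le\vartheta(\xi)\le\max(\xi,0)$ and $\vartheta(\xi)=\xi$ for $\xi\ge1/2$. Set
\[
s_k=\eta_k+\delta_k\vartheta\Big(\frac{s-\eta_k}{\delta_k}\Big),\qquad
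\bd R_k=\psi_k\,\frac{J(y,s_k)-J(y,\eta_k)}{J(y,s)}\,\bn,\qquad\bq_k=\tilde\bq_k+\bd R_k.
\]
Then $\bd R_k=0$ for $s\le\eta_k$. For large $k$ we have $\eta_k>-\ell_1$, and so $\bq_k=\bphi+\psi_k\bn$ for $s\ge\eta_k+\delta_k/2$. Since $\bphi$ vanishes near the interface, $(\bq_k,\psi_k)$ is admissible in \eqref{momentum}, after a cutoff outside the fluid.

Within the fluid, $\bd R_k$ is supported in the layer $\{\eta-3\delta_k\le s\le\eta\}$. There, using \eqref{divn},
\begin{gather*}
|\bd R_k|\le C\delta_k,\qquad|\dv\bd R_k|\le C,\\
|\nabla\bd R_k|\le C(1+|\nabla\eta_k|),\qquad|\partial_t\bd R_k|\le C(1+|c_k'|+|\partial_t\eta_k|).
\end{gather*}
These bounds do not depend on $s$. Hence, on the fluid domain, $\bd R_k\to0$ uniformly, $\nabla\bd R_k\to0$ in $L^\infty L^p$ for all $p<\infty$, and $\partial_t\bd R_k\to0$ in $L^2L^{p_2}$. The pressure term tends to zero because $P(\rho)\in L^1$ and $\dv\bq_k=\dv\bd R_k$. The other terms converge because $\rho\bu\in L^2L^{p_2'}$, $\rho|\bu|^2\in L^1L^{p_3}$ and $\bmo_0\in L^1$.
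\end{proof}

We next show that the stationary test pairs determine a solenoidal velocity.

\begin{lemma}\label{separate}
Let $\zeta=\eta(t)$ for some $t$. If $(\bw,V)\in\sV_\zeta$ satisfies $\dv\bw=0$ and is orthogonal to $\sD_\zeta$ in $\sH$, then $(\bw,V)=0$.
\end{lemma}

\begin{proof}
In (P), write $\bw=(\bw',w_3)$. The boundary conditions and $\dv\bw=0$ give
\[
w_3=-\int_0^z\dv_y\bw'\,dz'\ \text{ in }\sO_\zeta,\qquad V=-\int_0^{1+\zeta}\dv_y\bw'\,dz'.
\]
By Lemma \ref{sobolev}(2), there are $\bphi_k\in C_c^\infty(\sO_\zeta;\R^2)$ converging to $\bw'$ in $H^1$. Their test pairs \eqref{testP} converge to $(\bw,V)$ in $L^2(\sO_\zeta)^3\times L^2(\Gamma)$. Hence $(\bw,V)$ is orthogonal to itself.

In (S), $\bw$ is orthogonal to all solenoidal fields in $C_c^\infty(\sO_\zeta)$. By de Rham's theorem, $\bw=\nabla f$ with $f\in H^1_{\rm loc}(\sO_\zeta)$. Integration along normal lines shows that $f\in H^1(\sO_\zeta)$. Lemma \ref{sobolev}(3) then gives
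\[
\int_\Gamma\big(J(\zeta)\tr_\zeta f+V\big)\psi=0\qquad\text{for all }\psi\in C_c^\infty(\Gamma)\text{ with }\int_\Gamma\psi J(\zeta)=0.
\]
After adding a constant to $f$, we therefore have $V=-J(\zeta)\tr_\zeta f$ on $\Gamma$. Applying Lemma \ref{sobolev}(3) to $(\bw,V)$ gives $\int|\bw|^2=\int_\Gamma J(\zeta)V\tr_\zeta f=-\int_\Gamma V^2$, so both sides vanish.
\end{proof}

\section{Passage to the limit on the acoustic time scale}\label{sec:acoustic}

We extend $D_\ep$ by zero to $\R$ and define its maximal function
\[
D_\ep^*(t)=\sup_{h>0}\frac1{2h}\int_{t-h}^{t+h}D_\ep.
\]
The Hardy--Littlewood inequality and Lemma \ref{bounds}(2) give
\begin{equation}\label{HL}
|\{D_\ep^*>N\}|\le C/N\qquad\text{for all }N>0.
\end{equation}

\begin{definition}\label{def:wave}
Let $\zeta$ be admissible. A \emph{no-slip acoustic wave} in $\sO_\zeta$ is a triple $(r,\bw,V)$, with $r\in L^\infty(\R;L^2(\sO_\zeta))$ and $(\bw,V)\in L^2_{\rm loc}(\R;\sV_\zeta)$, such that, in distributions,
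\begin{equation}\label{acoustic}
\partial_\tau r+\dv\bw=0\ \text{ in }\R\times\sO_\zeta,\qquad
\frac d{d\tau}\Big(\int_{\sO_\zeta}\bw\cdot\bq+\int_\Gamma V\psi\Big)=\int_{\sO_\zeta}r\dv\bq.
\end{equation}
The second identity is required for all $\psi\in C_c^\infty(\Gamma)$ and all smooth $\bq=\bq(x)$ with $\bq=\psi\bn$ near $\Sigma_\zeta$ and, in (P), $\bq=0$ near $\{z=0\}$.
\end{definition}

\subsection{Compactness of the rescaled solutions}

\begin{proposition}\label{blowup}
Let $t\in(0,T)$, and let $\ep_k\to0$ be a subsequence with $D^*_{\ep_k}(t)\le N$. Then there is a no-slip acoustic wave $(r,\bw,V)$ in $\sO_{\eta(t)}$ such that, along a further subsequence,
\[
Y_{\ep_k}(t+\ep_k\,\cdot)\to(\bw,V)\qquad\text{strongly in }L^2_{\rm loc}(\R;\sH).
\]
\end{proposition}

\begin{proof}
Set $\zeta=\eta(t)$. Let $\rho_k,r_k,\bw_k,V_k,\zeta_k$ denote $\rho_{\ep_k},r_{\ep_k},\bu_{\ep_k},v_{\ep_k},\eta_{\ep_k}$ evaluated at time $t+\ep_k\tau$. They are defined on any interval $I=(-R,R)$ once $k$ is large.

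\medskip
\noindent\textbf{Step 1: weak limits.} By \eqref{weakconv}, $\zeta_k\to\zeta$ uniformly on $I\times\Sigma$. Moreover,
\begin{equation}\label{window}
\int_I\|\bw_k\|^2_{H^1(\sO_{\zeta_k})}\,d\tau=\frac1{\ep_k}\int_{t-\ep_kR}^{t+\ep_kR}D_{\ep_k}\le2RN.
\end{equation}
After a diagonal extraction, $r_k\rightharpoonup r$ and $(\bw_k,V_k)\rightharpoonup(\bw,V)$ weakly in $L^2$ on every such interval. Lemma \ref{bounds}(3) gives $r\in L^\infty(\R;L^2)$, and $r$ vanishes a.e. outside $\sO_\zeta$. Lemma \ref{closure}(1) gives $(\bw,V)\in L^2_{\rm loc}(\R;\sV_\zeta)$. By \eqref{window} and Lemma \ref{bounds}(4),
\begin{equation}\label{rhow}
(\rho_k-1)\bw_k\to0\qquad\text{in }L^2(I;L^1).
\end{equation}

\medskip
\noindent\textbf{Step 2: the equations.} The continuity equation becomes $\partial_\tau(\ep_k^{-1}(\rho_k-1))+\dv(\rho_k\bw_k)=0$. By Lemma \ref{bounds}(3) and \eqref{rhow}, its limit is the first equation in \eqref{acoustic}.

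Let $(\bq,\psi)$ be as in Definition \ref{def:wave}, and let $\theta\in C_c^\infty(I)$. Since $\bq=\psi\bn$ in a full neighborhood of $\Sigma_\zeta$, the pair $\theta((t'-t)/\ep_k)(\bq,\psi)$ is admissible in \eqref{momentum} for large $k$. Hence
\begin{equation}\label{rescaled}
\frac d{d\tau}\Big(\int\rho_k\bw_k\cdot\bq+\int_\Gamma V_k\psi\Big)=\int r_k\dv\bq+\ep_kF_k\qquad\text{on }I,
\end{equation}
where, by Lemma \ref{bounds}(1) and (3),
\[
|F_k|\le C\big(\|\bq\|_{C^1}+\|\psi\|_{C^2}\big)\big(1+\|\nabla\bw_k\|_{L^2}\big).
\]
Letting $k\to\infty$ gives the second equation in \eqref{acoustic}.

\medskip
\noindent\textbf{Step 3: strong convergence.} Let $B\Subset\sO_\zeta$ be a ball, and let $j_\delta$ be a spatial mollifier of small radius $\delta$. We use \eqref{rescaled} with $\psi=0$ and $\bq=j_\delta(x-\cdot)\bd e_i$ for $x\in B$. For fixed $\delta$, it shows that $(\rho_k\bw_k)*j_\delta$ is bounded in $H^1(I\times B)$. By Rellich's theorem and \eqref{rhow}, $\bw_k*j_\delta$ is precompact in $L^2(I\times B)$. By \eqref{window}, $\|\bw_k*j_\delta-\bw_k\|_{L^2(I\times B)}\le C\delta$. Therefore $\bw_k\to\bw$ in $L^2(I\times B)$, and Lemma \ref{closure}(2) completes the proof.
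\end{proof}

\subsection{Identification of the no-slip acoustic waves}

We use the following global form of Holmgren's theorem \cite[Theorem 8.6.8]{Hor}. Let $X_1\subset X_2$ be open convex sets, and suppose that every characteristic hyperplane of a constant coefficient operator that meets $X_2$ also meets $X_1$. Then every distributional solution in $X_2$ that vanishes in $X_1$ vanishes in $X_2$.

\begin{lemma}\label{UC}
Let $U$ be a connected open subset of $\R^3$ or $\T^2\times\R$, and let $f\in C^\infty(\R;H^2(U))$ solve $\partial_\tau^2f=\Delta f$. Then $f=0$ in each of the following cases:
\begin{enumerate}
\item $f$ vanishes on $\R\times B$ for some ball $B\subset U$;
\item for all $\tau$, the traces of $f$ and $\nabla f$ vanish on a fixed nonempty smooth open piece of $\partial U$ that has $U$ on one side.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic hyperplanes are $\{\tau=\xi\cdot x+c\}$ with $|\xi|=1$, and each of them meets every cylinder $\R\times B$. So if $f$ vanishes on $\R\times B$, it vanishes on $\R\times B'$ for every Euclidean ball $B'\subset U$ that meets $B$. Connectedness gives (1). In case (2), extend $f$ by zero across the boundary piece. The extension is in $H^2$ and solves the wave equation, so (1) applies.
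\end{proof}

\begin{proposition}\label{rigidity}
Let $(r,\bw,V)$ be a no-slip acoustic wave in $\sO_\zeta$.
\begin{enumerate}
\item In (S), and in (P) when $\zeta$ is not constant, $r=0$ and $\dv\bw=0$.
\item In (P), when $\zeta$ is constant, $r$ does not depend on $y$. The pair $(\bw-\langle w_3\rangle\ez,\,V-\langle V\rangle)$ lies in $\sV_\zeta$ for a.e. $\tau$, and its first component is solenoidal.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove the statements about $r$. In (1) we then have $\dv\bw=-\partial_\tau r=0$. In (2), $\dv\bw$ does not depend on $y$, so $\dv\bw=\langle\dv\bw\rangle=\partial_z\langle w_3\rangle$. The boundary conditions follow by averaging over the flat boundaries.

Convolution in $\tau$ preserves Definition \ref{def:wave}, and the statements about $r$ pass to the limit as the convolution is removed. We may therefore assume that $r\in C^\infty(\R;L^2)$ and $(\bw,V)\in C^\infty(\R;\sV_\zeta)$.

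\medskip
\noindent\textbf{Step 1: an overdetermined problem for $r$.} Taking $\bq\in C_c^\infty(\sO_\zeta)$ in \eqref{acoustic} gives $\nabla r=-\partial_\tau\bw$. Thus
\[
r\in C^\infty(\R;H^2(\sO_\zeta)),\qquad\partial_\tau^2r=\Delta r.
\]
Let $\Gamma^+=\Gamma$ in (S) and $\Gamma^+=\{\zeta>-1\}$ in (P). For $\psi\in C_c^\infty(\Gamma^+)$, take $\bq=\chi(s)\psi(y)\bn$. In (S), $\chi$ is the cutoff fixed earlier. In (P), we choose $\chi$ to vanish near the bottom and to equal $1$ near the graph over $\operatorname{supp}\psi$. Integrating along normal lines with \eqref{divn}, we obtain
\[
\int_\Gamma\partial_\tau V\,\psi=\int_{\sO_\zeta}(r\dv\bq+\nabla r\cdot\bq)=\int_\Gamma J(\zeta)\,\psi\tr_\zeta r.
\]
Since $(\partial_\tau\bw,\partial_\tau V)\in\sV_\zeta$, it follows that for every $\tau$,
\begin{equation}\label{over}
\tr_\zeta\nabla r=-J(\zeta)(\tr_\zeta r)\,\bn\ \text{ a.e. on }\Gamma^+,\qquad\nabla r=0\ \text{ on the rigid boundary}.
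\end{equation}

\medskip
\noindent\textbf{Step 2: geometry (S).} Near a point of $\partial\Gamma$, choose coordinates $y\in[-1,1]^2$ on $\Sigma$ in which $\Gamma=\{y_1>0\}$. Then $\zeta=0$ for $y_1\le0$. Fix $\tau$. For a.e. $y_2$, the function $\zeta(\cdot,y_2)$ belongs to $H^2(-1,1)\subset C^1([-1,1])$. Hence the slice
\[
U_{y_2}=\{(y_1,s):|y_1|<1,\ -L<s<\zeta(y_1,y_2)\}
\]
is a planar Lipschitz domain. Also for a.e. $y_2$, the restriction $f$ of $r(\tau)$ to this slice belongs to $H^2(U_{y_2})$, and \eqref{over} holds for a.e. $y_1$.

For such $y_2$, the function $f$ is continuous on $\overline{U_{y_2}}$, and the trace $g(y_1)$ of $\partial_sf$ on the upper boundary belongs to $H^{1/2}(-1,1)$. By \eqref{over}, $g=0$ on $(-1,0)$. On $(0,1)$, $g$ agrees with a continuous function whose limit at $0$ is $-f(0,0)$, because $J(y,0)=1$. If $f(0,0)\ne0$, then for small $\delta>0$,
\[
\int_{-\delta}^0\int_0^\delta\frac{|g(\xi)-g(\xi')|^2}{|\xi-\xi'|^2}\,d\xi\,d\xi'\ge\frac{|f(0,0)|^2}{4}\int_{-\delta}^0\int_0^\delta\frac{d\xi\,d\xi'}{|\xi-\xi'|^2}=\infty.
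\]
This contradicts $g\in H^{1/2}$, so $f(0,0)=0$. By \eqref{over}, $\partial_{y_1}f$ has zero trace on $\{y_1<0,\ s=0\}$. Hence $f(\cdot,0)$ is constant on $(-1,0]$, and this constant is zero.

We have shown that, for every $\tau$, both $r$ and $\nabla r$ vanish on the smooth rigid piece $\{y_1<0\}$. Since $\sO_\zeta$ is connected, Lemma \ref{UC} gives $r=0$.

\medskip
\noindent\textbf{Step 3: geometry (P).} Let $W$ be a connected component of $\Gamma^+$. The set $U=\{(y,z)\in\sO_\zeta:y\in W\}$ is open and connected. By \eqref{over}, the trace of $r$ on $W\times\{0\}$ is a smooth function $f(\tau)$ of $\tau$ alone, and $\partial_zr=0$ there. The function
\[
R(\tau,z)=\tfrac12\big(f(\tau+z)+f(\tau-z)\big)
\]
solves the wave equation with the same Cauchy data on the bottom. By Lemma \ref{UC}, $r=R$ in $\R\times U$. This proves (2).

Suppose now that $\zeta$ is not constant. Then it is not constant on $W$, since otherwise $W$ would be both open and closed in $\T^2$. So the range of $1+\zeta$ on $W$ contains a nonempty open interval $\Lambda$. By \eqref{over} and continuity, $\partial_zR=-R$ on $\R\times\Lambda$. Hence $R=a(\tau)e^{-z}$ there, and the wave equation gives $a''=a$. The set $U\cap\{z\in\Lambda\}$ is open and nonempty, and $r\in L^\infty(\R;L^2)$, so $a$ is bounded on $\R$. This forces $a=0$, and Lemma \ref{UC} gives $r=0$ in $\R\times U$. Since $W$ was arbitrary, (1) follows.
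\end{proof}

\begin{remark}[Piston waves]
Nontrivial waves do occur in case (2). If $1+\zeta\equiv h>0$ and $k\tan(kh)=1$, then
\[
r=\cos(kz)\cos(k\tau),\qquad\bw=\sin(kz)\sin(k\tau)\,\ez,\qquad V=\sin(kh)\sin(k\tau)
\]
is a no-slip acoustic wave. This is why the set $Z$ appears in Theorem \ref{main}.
\end{remark}

\section{Passage to the limit as $\ep\to0$}\label{sec:limit}

\subsection{Temporal regularity of the solenoidal moments}

Let $G$ be a generator for the limiting displacement $\eta$, with test pair $(\bq,\psi)$. Since $\eta_\ep\to\eta$ uniformly, $G$ is also a generator for $\eta_\ep$ when $\ep$ is small. Let $(\bq_\ep,\psi_\ep)$ be the corresponding test pair. In (P) it equals $(\bq,\psi)$. In (S), we have $c_\ep\to c$ uniformly, $c_\ep'$ is bounded in $L^\infty(0,T)$, and
\[
\partial_t\bq_\ep=\partial_t\bphi+\sE\big(J(\eta_\ep)\partial_t\psi_\ep+\psi_\ep\,\partial_sJ(\cdot,\eta_\ep)\,v_\ep\big).
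\]
By \eqref{weakconv} and Lemma \ref{bounds}, we therefore have in both geometries:
\begin{itemize}
\item[(T1)] $\bq_\ep\to\bq$ in $C([0,T];W^{1,p}(\sO_{\max}))$ for all $p<\infty$, and $\psi_\ep\to\psi$ in $C([0,T];C^2)$.
\item[(T2)] $\partial_t\psi_\ep$ is uniformly bounded, and $\partial_t\bq_\ep$ is bounded in $L^\infty L^2$ and, in (S), in $L^2L^{p_2}$. Consequently, $(\rho_\ep-1)\bu_\ep\cdot\partial_t\bq_\ep\to0$ in $L^1L^1$.
\item[(T3)] $(\partial_t\bq_\ep,\partial_t\psi_\ep)\to(\partial_t\bq,\partial_t\psi)$ in $L^2(0,T;\sH)$, provided in (S) that $v_\ep\to v$ in $L^2L^2$.
\end{itemize}

\begin{lemma}\label{moments}
For each generator $G$, the functions
\[
m_\ep^G(t)=\int\rho_\ep\bu_\ep\cdot\bq_\ep+\int_\Gamma v_\ep\psi_\ep
\]
have continuous representatives. These converge uniformly on $[0,T]$ to a continuous function $m^G$, and $m^G(t)=\big(Y(t),(\bq,\psi)(t)\big)_\sH$ for a.e. $t$.
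\end{lemma}

\begin{proof}
The functions $m_\ep^G$ are uniformly bounded, by Lemma \ref{bounds}(1) and (T1). Applying Lemma \ref{admissible} to the generators $\theta G$ with $\theta\in C_c^\infty(0,T)$ gives
\[
\frac d{dt}m_\ep^G=\sL(\rho_\ep,\bu_\ep,\eta_\ep;\bq_\ep,\psi_\ep).
\]
The function $\rho_\ep|\bu_\ep|^2$ is bounded in $L^\infty L^1\cap L^1L^{p_3}$, and hence in $L^2L^p$ for some $p>1$. So the advection term is bounded in $L^2(0,T)$ by (T1). The viscous terms, the structure terms and $\int\bu_\ep\cdot\partial_t\bq_\ep$ are also bounded in $L^2(0,T)$. The remaining term $\int(\rho_\ep-1)\bu_\ep\cdot\partial_t\bq_\ep$ tends to zero in $L^1(0,T)$ by (T2).

Thus $m_\ep^G$ is precompact in $C([0,T])$. By \eqref{weakconv}, Lemma \ref{bounds}(4) and (T1), it converges in distributions to $(Y,(\bq,\psi))_\sH$. The whole sequence therefore converges uniformly.
\end{proof}

\subsection{Strong convergence of the velocities}

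In (P), let $\Pi(\bw,V)=(\langle w_3\rangle\ez,\langle V\rangle)$. This is an orthogonal projection in $\sH$, and it annihilates every pair \eqref{testP}. In (S), we set $Z=\emptyset$. In both geometries $Z$ is closed, and we define
\[
A_t=\mathrm{Id}-\Pi\ \text{ for }t\in Z,\qquad A_t=\mathrm{Id}\ \text{ for }t\notin Z.
\]

\begin{proposition}\label{strong}
We have $\displaystyle\int_0^T\|A_tY_\ep(t)-Y(t)\|_\sH^2\,dt\to0$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: identification of the blow-up limits.} Choose a countable set $\{G_j\}$ of generators for $\eta$ that is dense, in the $C^1$ norm, among all generators for $\eta$. Let $(\bq^j,\psi^j)$ be their test pairs. For almost every $t\in(0,T)$, we have
\begin{equation}\label{good}
Y(t)\in\sV_{\eta(t)},\qquad\dv\bu(t)=0,\qquad m^{G_j}(t)=\big(Y(t),(\bq^j,\psi^j)(t)\big)_\sH\ \text{ for all }j.
\end{equation}
Fix such a $t$, and let $(\bw,V)$ be any limit given by Proposition \ref{blowup}. By Lemma \ref{moments}, $m^{G_j}_{\ep_k}(t+\ep_k\tau)\to m^{G_j}(t)$ locally uniformly in $\tau$. By \eqref{rhow} and (T1), the same functions converge in $L^2_{\rm loc}(\R)$ to $\big((\bw,V)(\tau),(\bq^j,\psi^j)(t)\big)_\sH$. Hence, for a.e. $\tau$, the pair
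\[
A_t(\bw,V)(\tau)-Y(t)
\]
is orthogonal to $(\bq^j,\psi^j)(t)$ for all $j$.

The map $G\mapsto(\bq,\psi)(t)$ is continuous from $C^1$ to $\sH$. Every stationary generator for $\eta(t)$ is the value at time $t$ of a generator for $\eta$, as one sees by multiplying it by a cutoff in time. So the pair above is orthogonal to all of $\sD_{\eta(t)}$. By Proposition \ref{rigidity} and \eqref{good}, it is a solenoidal element of $\sV_{\eta(t)}$. Lemma \ref{separate} gives
\begin{equation}\label{identified}
A_t(\bw,V)(\tau)=Y(t)\qquad\text{for a.e. }\tau.
\end{equation}

\medskip
\noindent\textbf{Step 2: convergence on short windows.} Extend $Y_\ep$ and $Y$ by zero outside $(0,T)$, and set
\[
g_\ep(t)=\int_0^1\min\big(1,\|A_tY_\ep(t+\ep\tau)-Y(t)\|_\sH\big)\,d\tau.
\]
For each $N$ and each $t$ satisfying \eqref{good}, we have $g_\ep(t)\one_{\{D_\ep^*(t)\le N\}}\to0$. Otherwise there would be a subsequence with $D_{\ep_k}^*(t)\le N$ and $g_{\ep_k}(t)\ge c>0$, which contradicts Proposition \ref{blowup} and \eqref{identified}. By dominated convergence and \eqref{HL},
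\[
\limsup_{\ep\to0}\int_0^Tg_\ep\le C/N.
\]
Since $N$ is arbitrary, $\int_0^Tg_\ep\to0$.

\medskip
\noindent\textbf{Step 3: removing the windows.} Let $S$ be either $Z$ or $(0,T)\setminus Z$, and let $A$ be the value of $A_t$ on $S$. The change of variables $t\mapsto t+\ep\tau$ gives
\begin{multline*}
\int_S\min\big(1,\|AY_\ep-Y\|_\sH\big)\,dt\\
\le\int_Sg_\ep+\sup_{0\le h\le\ep}\Big(\|\one_S-\one_S(\cdot-h)\|_{L^1(\R)}+\|Y-Y(\cdot-h)\|_{L^1(\R;\sH)}\Big)\to0.
\end{multline*}
Thus $\|A_tY_\ep(t)-Y(t)\|_\sH\to0$ in measure. By Lemma \ref{bounds}, $(\sqrt{\rho_\ep}\bu_\ep,v_\ep)$ is bounded in $L^\infty(0,T;\sH)$, and its difference from $Y_\ep$ tends to zero in $L^2(0,T;\sH)$. Hence the functions $\|Y_\ep\|_\sH^2$ are uniformly integrable, and Vitali's theorem completes the proof.
\end{proof}

\subsection{Passage to the limit in the weak formulation}

Fix a generator for $\eta$. By Lemma \ref{admissible}, for small $\ep$,
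\begin{equation}\label{final}
\int_0^T\sL(\rho_\ep,\bu_\ep,\eta_\ep;\bq_\ep,\psi_\ep)\,dt+\int\bmo_{0,\ep}\cdot\bq_\ep(0)+\int_\Gamma v_{0,\ep}\psi_\ep(0)=0.
\end{equation}
Proposition \ref{strong} shows that (T3) applies. The viscous terms, the structure terms and the term containing $\partial_t\bq_\ep$ then converge, by the weak convergences already obtained and (T1)--(T3).

For the initial momentum, the bound $\int H(\rho_{0,\ep})\le C\ep^2$ gives $\|\sqrt{\rho_{0,\ep}}-1\|_{L^2(\sO_{\eta_{0,\ep}})}\to0$. Hence $\bmo_{0,\ep}-\bmo_{0,\ep}/\sqrt{\rho_{0,\ep}}\to0$ in $L^1$. Since $\bq_\ep(0)\to\bq(0)$ uniformly and $\bu_0$ vanishes a.e. outside $\sO_{\eta_0}$, the initial terms converge to those in \eqref{incmomentum}.

It remains to treat the advection term. By Lemma \ref{bounds}(5) and (T1), we may replace $\rho_\ep\bu_\ep\otimes\bu_\ep$ by $\bu_\ep\otimes\bu_\ep$.

\medskip
\noindent\textbullet{} \textbf{Geometry (S).} By Proposition \ref{strong} and interpolation, $\bu_\ep\to\bu$ in $L^2L^p$ for $2<p<p_1$. Together with (T1), this gives the convergence of the advection term.

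\medskip
\noindent\textbullet{} \textbf{Geometry (P).} Write $\bu_\ep=\tilde\bu_\ep+a_\ep\ez$ on $\sO_{\max}$, where $a_\ep(t,z)=\one_Z\langle\bu_\ep\cdot\ez\rangle$. By Proposition \ref{strong}, $\tilde\bu_\ep\to\bu$ strongly in $L^2$, so $a_\ep\rightharpoonup0$ by \eqref{weakconv}. The term $\tilde\bu_\ep\otimes\tilde\bu_\ep$ therefore has the required limit, and the mixed terms tend to zero. The remaining term vanishes for every $\ep$, because $a_\ep$ does not depend on $y$:
\[
\int_{\sO_{\max}}a_\ep^2\,\partial_zq_3=-\int_0^{1+M}a_\ep^2\,\langle\dv_y\bphi\rangle\,dz=0.
\]

Thus \eqref{final} converges to \eqref{incmomentum}. Finally, we drop the nonnegative term $\ep^{-2}H(\rho_\ep)$ from \eqref{energy} and integrate against a nonnegative function of time. Since $\sqrt{\rho_\ep}\bu_\ep\rightharpoonup\bu$ in $L^2$, weak lower semicontinuity gives the energy inequality for $(\bu,\eta)$ with right-hand side $E_*$.

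\medskip
\noindent\textbf{Conclusion:} The pair $(\bu,\eta)$ is a weak solution in the sense of Definition \ref{def:inc}. The convergences in statement (1) of Theorem \ref{main} were proved in Section \ref{sec:setup}, and statements (2) and (3) are Proposition \ref{strong}. This proves Theorem \ref{main}. \qed

\section*{Appendix A: Sobolev functions on the deformed domain}

\begin{proof}[Proof of Lemma \ref{sobolev}]
Let $d=\ell_1-\ell$ in (S). In (P), let $d$ be a constant depending only on $R$ with $d>1+\|\zeta\|_{L^\infty}$. Let $f\in H^1(\sO_\zeta)$, with $f|_{z=0}=0$ in (P). Then $f$ belongs to $H^1$ of the open strip $\{\zeta-d<s<\zeta\}$. In (P) this uses the extension by zero below the bottom. That extension is in $H^1$ because the strip meets $\{z=0\}$ only over the open set $\{\zeta>-1\}$.

Define $g(y,\xi)=f(y,\xi+\zeta(y))$ on $\Sigma\times(-d,0)$. This shear preserves $dy\,ds$, and
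\[
\partial_\xi g=\partial_sf,\qquad\nabla_yg=\nabla_yf+\partial_sf\,\nabla\zeta.
\]
These formulas follow on compact subsets by approximating $\zeta$ in $H^2$ by smooth functions. Since $\nabla\zeta\in L^p$ for every $p<\infty$, H\"older's inequality gives
\[
\|g\|_{W^{1,\beta}}\le C(R,\beta)\|f\|_{H^1(\sO_\zeta)}\qquad\text{for }1<\beta<2.
\]
In the same way, the inverse shear maps $W^{1,\beta}$ into $W^{1,1}$.

\medskip
\noindent\textbf{Proof of (1).} The Sobolev and trace theorems on $\Sigma\times(-d,0)$ bound $g$ in $L^{3\beta/(3-\beta)}$ and $g(\cdot,0)=\tr_\zeta f$ in $L^{2\beta/(3-\beta)}$. As $\beta\uparrow2$, these exponents tend to $6$ and $4$. This proves the second inequality on the strip, which in (P) contains $\sO_\zeta$. In (S), the rest of $\sO_\zeta$ is at distance at least $c(R)>0$ from the boundary, because $\zeta$ is H\"older continuous. There the interior Sobolev inequality applies.

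For the first inequality in (P), we integrate in $z$ from the bottom. In (S), integration in $s$ from the interface gives the bound on $\{-L<s<\zeta\}$. The Poincar\'e inequality on the fixed domain $\sO_{-\ell_1}$, which contains the layer $\{-L<s<-\ell_1\}$, gives it on the remainder.

\medskip
\noindent\textbf{Proof of (2).} Since $g(\cdot,0)=0$, the extension of $g$ by zero to $\xi>0$ is in $W^{1,\beta}$. Undoing the shear shows that the extension of $f$ by zero is in $W^{1,1}$. Its gradient is $\nabla f$ on $\sO_\zeta$ and zero a.e. elsewhere, so it is in $H^1$. By treating the positive and negative parts separately, we may assume $f\ge0$. For small $\delta>0$, we squeeze $f$ into the domain:
\[
f_\delta=\begin{cases}(1-\chi)f+\chi(s)f(y,s+\delta)&\text{in (S)},\\[2pt]
\min\big(f(y,s+\delta),\,f(y,s-\delta)\big)&\text{in (P)}.\end{cases}
\]
In (S), $f_\delta$ vanishes for $s>\zeta-\delta$. In (P), it vanishes outside $\{\delta\le z\le1+\zeta-\delta\}$. In both cases its support is compact in $\sO_\zeta$. Translations and the minimum are continuous in $H^1$, so $f_\delta\to f$ in $H^1$. Mollifying $f_\delta$ proves (2).

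\medskip
\noindent\textbf{Proof of (3).} Let $a=\chi\,\bu\cdot\bn$. The field $\bu-a\bn$ has zero trace, so it lies in $H_0^1(\sO_\zeta)$ by (2) and contributes nothing to the integral. For the field $a\bn$, formula \eqref{divn} gives
\[
\int_{\sO_\zeta}\dv(fa\bn)=\int_\Sigma\int_{-L}^{\zeta(y)}\partial_s(Jfa)\,ds\,dy=\int_\Gamma J(\zeta)\,v\tr_\zeta f.\qedhere
\]
\end{proof}

\end{document}
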